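\documentclass[10pt]{amsart}

\usepackage[hmargin=1in, vmargin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title[Stretch factors and normal generators]{Pseudo-Anosov mapping classes with stretch factor less than $2+\sqrt3$ are normal generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that on a closed surface of genus at least 3, every pseudo-Anosov mapping class with stretch factor less than $2+\sqrt3$ normally generates the mapping class group. Lanier and Margalit proved this with the constant $\sqrt2$ and asked for the best constant. We deduce that the best constant valid in all genera is $1.72208\ldots$, the least stretch factor in genus 2. For each genus at least 3, we show that the best constant lies between $2+\sqrt3$ and $(2+\sqrt3)^2$.
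\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S_g$ is the closed, connected, oriented surface of genus $g$ and $\Mod(S_g)$ is its mapping class group. A mapping class is a \emph{normal generator} if it lies in no proper normal subgroup of $\Mod(S_g)$. This paper concerns the question of how small the stretch factor of a pseudo-Anosov mapping class must be in order to force it to be a normal generator.

The first results in this direction were about particular normal subgroups. Write $\Mod(S_g)[m]$ for the subgroup that acts trivially on $H_1(S_g;\Z/m)$. Farb, Leininger, and Margalit \cite{FLM} bounded stretch factors from below by $1.218$ in the Torelli group and in $\Mod(S_g)[m]$ for $m\geq3$, and by $2$ in the Johnson kernel. Agol, Leininger, and Margalit \cite{ALM} obtained the bound $1.00031$ in $\Mod(S_g)[2]$. Lanier and Margalit \cite[Theorem 1.2]{LM} then treated all normal subgroups at once, proving that a pseudo-Anosov mapping class with stretch factor less than $\sqrt2$ is a normal generator.

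\subsection*{Pseudo-Anosov elements with small stretch factor} Our main theorem raises the constant from $\sqrt2\approx1.414$ to $2+\sqrt3\approx3.732$.

\begin{theorem}
\label{main}
Let $g\geq3$. Every pseudo-Anosov element of $\Mod(S_g)$ with stretch factor less than $2+\sqrt3$ is a normal generator.
\end{theorem}

To our knowledge $\sqrt2$ was the best constant previously available; see the survey by Baik and Kim \cite{BK}. Baik, Kim, and Wu \cite{BKW} extended the Lanier--Margalit theorem to certain reducible mapping classes, with the same constant. Theorem~\ref{main} also improves each of the bounds for particular subgroups listed above. In geometric terms, it says that for $g\geq 3$ every closed Teichm\"uller geodesic in a proper regular orbifold cover of moduli space has length at least $\log(2+\sqrt3)$.

\subsection*{The optimal constant} The theorem of Lanier and Margalit has no hypothesis on the genus. They asked how sharp it is, that is, they asked for the infimum of the stretch factors that occur in proper normal subgroups of the groups $\Mod(S_g)$ \cite[Section 1]{LM}. Theorem~\ref{main} allows us to find this number. Let $\delta\approx1.72208$ be the largest real root of $x^4-x^3-x^2-x+1$.

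\begin{theorem}
\label{sharp}
For every $g\geq1$, every pseudo-Anosov element of $\Mod(S_g)$ with stretch factor less than $\delta$ is a normal generator. This statement is false for any constant larger than $\delta$.
\end{theorem}

The new part is the first sentence. The extremal examples are the minimizers of the stretch factor in genus 2, and Lanier and Margalit had observed that these are not normal generators \cite[Section 4]{LM}.

Those examples rely on the fact that $\Mod(S_2)$ is not perfect, so one would also like the answer in higher genus. Let $\lambda_g$ be the infimum of the stretch factors of the pseudo-Anosov elements of $\Mod(S_g)$ that are not normal generators. The bounds recorded in \cite{LM} are $\sqrt2\leq\lambda_g\leq62$. We do not determine $\lambda_g$ for any $g\geq3$, but we do determine its logarithm to within a factor of 2.

\begin{theorem}
\label{bounds}
For every $g\geq3$ we have
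\[
2+\sqrt3\ \leq\ \lambda_g\ <\ (2+\sqrt3)^2.
\]
Moreover $\lambda_3<8.36$.
\end{theorem}

So the optimal constant in Theorem~\ref{main} lies between $3.73$ and $8.36$. The upper bounds come from Thurston's construction and require no new ideas. Indeed, Farb, Leininger, and Margalit \cite{FLM} used that construction to obtain the upper bound $(2+\sqrt3)^2$ for pure braid groups, where Song \cite{Song} had proved the lower bound $2+\sqrt5$.

\subsection*{The well-suited curve criterion} We say that curves $a$ and $b$ form a \emph{well-suited pair} for a mapping class $f$ if
\[
i(a,b)=1\quad\text{and}\quad i(f(a),b)=0.
\]
One version of the well-suited curve criterion of Lanier and Margalit, which they attribute to Chen, says that the normal closure of such an $f$ contains the commutator subgroup of $\Mod(S_g)$. Theorem~\ref{main} is therefore a consequence of the following.

\begin{theorem}
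\label{curves}
Let $g\geq2$. Every pseudo-Anosov element of $\Mod(S_g)$ with stretch factor less than $2+\sqrt3$ has a well-suited pair.
\end{theorem}

In particular, in genus 2 the normal closure of such an element is determined by its image in the abelianization $\Z/10$.

The outline of our proof comes from \cite{FLM} and \cite{LM}. As in those papers, we take a shortest curve $c$, use surgery to bound the intersection numbers of $c$, $f(c)$, and $f^2(c)$, and then pass to a short separating curve. There are two main differences. First, we allow the length function to vary along the axis of $f$, and we replace a single surgery by a packing argument. For stretch factor $\lambda$ this gives
\[
i(c,f^j(c))\leq\tfrac12\left(\lambda^j+2+\lambda^{-j}\right),
\]
in place of a bound of roughly $2\lambda^j$. Second, we do not classify triples of curves. Lanier and Margalit classify the relevant triples with pairwise intersection numbers at most 2, and they point to this step as the obstacle to a better constant. We use a counting lemma instead, and with it we handle pairs of curves that cross up to ten times.

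\subsection*{Overview of the paper} In Section~\ref{sec:criterion} we derive topological consequences of the absence of a well-suited pair, including the counting lemma. In Section~\ref{sec:int} we relate stretch factors to intersection numbers. Section~\ref{sec:sep} contains the main technical step, a lower bound for the length of a separating curve. We prove Theorems~\ref{curves} and~\ref{main} in Section~\ref{sec:pA} and Theorems~\ref{sharp} and~\ref{bounds} in Section~\ref{sec:sharp}.

\section{The well-suited curve criterion: aligned curves}
\label{sec:criterion}

In this section we recall the criterion and then examine what happens when it does not apply. The outcome is Lemma~\ref{mod2} for nonseparating curves and Lemma~\ref{count} for separating curves.

A \emph{curve} in $S_g$ is a homotopy class of essential simple closed curves. We write $i(a,b)$ for the geometric intersection number, $T_a$ for the Dehn twist about $a$, and $|E|$ for the number of components of a space $E$.

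\subsection*{Chen's lemma} The following is \cite[Lemma 7.1]{LM}. We include the short proof.

\begin{lemma}
\label{chen}
If $f\in\Mod(S_g)$ has a well-suited pair, then the normal closure of $f$ contains the commutator subgroup of $\Mod(S_g)$.
\end{lemma}

\begin{proof}
Let $(a,b)$ be the pair and let $Q$ be the quotient of $\Mod(S_g)$ by the normal closure of $f$. In $Q$ we have $T_a=T_{f(a)}$, and so $T_a$ commutes with $T_b$. The braid relation then gives $T_a=T_b$ in $Q$. By conjugating, we see that the twists about any two curves with intersection number 1 are equal in $Q$. So all of the Lickorish generators \cite[Theorem 4.13]{Primer} have the same image, and $Q$ is cyclic.
\end{proof}

\subsection*{Nonseparating curves} The next lemma is a reformulation of \cite[Lemmas 2.2, 2.3, and 7.2]{LM}.

\begin{lemma}
\label{mod2}
Suppose that $f\in\Mod(S_g)$ has no well-suited pair. If $c$ is a nonseparating curve with $i(c,f(c))\leq2$, then $c$ and $f(c)$ are homologous mod 2.
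\end{lemma}

\begin{proof}
Suppose not, and put $c$ and $f(c)$ in minimal position. Some class in $H_1(S_g;\Z/2)$ pairs nontrivially with $c$ and trivially with $f(c)$. Hence some loop in the complement of $f(c)$ crosses $c$ an odd number of times.

Consider the dual graph with a vertex for each component of $S_g\setminus(c\cup f(c))$ and an edge for each component of $c\setminus f(c)$. We have just seen that it is not bipartite. As it has at most two edges, one of its edges is a loop. This gives a simple closed curve $b$ that crosses $c$ once and misses $f(c)$, and then $(c,b)$ is a well-suited pair.
\end{proof}

\subsection*{Aligned separating curves} Let $\alpha$ and $\beta$ be transverse separating simple closed curves in a closed, connected, oriented surface $\Sigma$. They need not be in minimal position. Let $A$ and $B$ be the two compact subsurfaces bounded by $\alpha$, and let $A'$ and $B'$ be those bounded by $\beta$. We say that $\alpha$ and $\beta$, with these labels, are \emph{aligned} if
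\begin{itemize}
\item no simple closed curve in $A$ crosses a simple closed curve in $B'$ exactly once, and
\item no simple closed curve in $B$ crosses a simple closed curve in $A'$ exactly once.
\end{itemize}
For example, suppose that a homeomorphism $\phi$ represents a mapping class with no well-suited pair. Then $\alpha$ and $\beta=\phi(\alpha)$, if transverse, are aligned, with $A'=\phi(A)$ and $B'=\phi(B)$.

We will use the following notation in the rest of the paper:
\[
X=A\cap B',\qquad Y=B\cap A',\qquad Z=A\cap A',\qquad W=B\cap B'.
\]
The number of points of $\alpha\cap\beta$ is even; call it $2m$.

If $m>0$ then $\alpha\cup\beta$ is a connected 4-valent graph, and the four corners at each vertex belong one each to $X$, $Y$, $Z$, and $W$. Thus each of these four sets is an embedded compact surface. Its boundary consists of every second edge of $\alpha$ and every second edge of $\beta$. Every edge of the graph lies in exactly one of $\partial Z$ and $\partial W$.

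A boundary component of one of the four surfaces has \emph{size} $j$ if it consists of $j$ edges of $\alpha$ and $j$ edges of $\beta$. A boundary component of size 1 is a \emph{lune}. The sizes of the boundary components of any one of $X$, $Y$, $Z$, $W$ form a partition of $m$, which we call its \emph{type}.

\begin{lemma}
\label{count}
Let $\alpha$ and $\beta$ be aligned. If $m=0$, then the three components of $\Sigma\setminus(\alpha\cup\beta)$ do not all have positive genus. If $m>0$ and we set $k=m-|X|$, then
\begin{enumerate}
\item every component of $X$ or of $Y$ is a disk,
\item $|Z|+|W|\geq k+2$, and
\item $|\partial Z|\equiv|\partial W|\equiv k+1 \pmod 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $m=0$. The closures of the three components are three of the four sets $X$, $Y$, $Z$, $W$, so one of them is $X$ or $Y$. By alignment it does not contain two simple closed curves that cross once, and so it has genus 0.

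Now suppose $m>0$. For the first statement let $F$ be a component of $X$; the argument for $Y$ is the same. Let $\gamma$ be a simple closed curve in the interior of $F$. Since $\gamma$ lies in $B'$, no simple closed curve in $A$ crosses it once. So $\gamma$ separates $A$, and since $\partial A$ is connected, $\gamma$ separates $\Sigma$. As $\alpha\cup\beta$ is connected, one side of $\gamma$ is disjoint from $\alpha\cup\beta$ and hence lies in $F$. By what we just showed, this side contains no nonseparating simple closed curve of $\Sigma$, so it is a disk. Thus every simple closed curve in the interior of $F$ bounds a disk in $F$, and $F$ is a disk.

We turn to the second statement. The $m$ edges of $\beta$ that lie in $A$ cut $A$ into $|Z|+|X|$ pieces. Choose a spanning tree in the dual graph of this decomposition. The edges outside the tree correspond to
\[
r=m-(|Z|+|X|-1)=k+1-|Z|
\]
arcs whose union does not separate $A$. Push these arcs slightly into $X$, keeping their endpoints on $\alpha$. They now lie in the interior of $B'$ and have their endpoints on $\partial W$.

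Regard the $r$ arcs as the edges of a graph whose vertices are the components of $W$. If $r\geq|W|$ then this graph contains a cycle. Joining consecutive arcs of the cycle inside $W$, we obtain a simple closed curve $b$ in $B'$ such that $b\cap A$ is the union of one or more of the $r$ arcs. Since the union of the arcs does not separate $A$, some simple closed curve in $A$ crosses $b$ exactly once. This contradicts alignment. So $r\leq|W|-1$, which is the second statement.

For the third statement, note that $A$ is obtained by gluing $Z$ to $|X|$ disks along $m$ arcs. Hence $\chi(A)=\chi(Z)-k$. Likewise $\chi(B')=\chi(W)-k$. It remains to recall that the Euler characteristic of a compact orientable surface has the same parity as its number of boundary components.
\end{proof}

\section{Stretch factors and intersection numbers}
\label{sec:int}

The goal of this section is Proposition~\ref{int}, which bounds the intersection numbers of a curve with its iterates. In this section and the next we fix $g\geq2$ and a pseudo-Anosov $f\in\Mod(S_g)$ with stretch factor $\lambda$. We set
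\[
\rho=\lambda^{1/2}+\lambda^{-1/2}.
\]
The three conditions $\lambda<2+\sqrt3$, $\lambda+\lambda^{-1}<4$, and $\rho^2<6$ are equivalent.

\subsection*{Lengths for pseudo-Anosov mapping classes} Fix a hyperbolic metric on $S_g$ and represent every curve by its geodesic. Realize the two invariant measured foliations of $f$ as measured geodesic laminations, and denote their transverse measures by $h$ and $v$. We use the following standard facts; see \cite{CB,FLP}.
\begin{itemize}
\item On each simple closed geodesic $d$, the measures $h$ and $v$ are finite, nonzero, and have no atoms. With a suitable choice of names, $h(f(d))=\lambda h(d)$ and $v(f(d))=\lambda^{-1}v(d)$.
\item A piecewise geodesic loop homotopic to $d$ has $h$-measure at least $h(d)$ and $v$-measure at least $v(d)$.
\item Since the two laminations together fill $S_g$, for each $R$ there are only finitely many curves $d$ with $h(d)+v(d)\leq R$.
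\end{itemize}

An \emph{$f$-length} is any one of the measures
\[
\ell=\tfrac12\left(t^{-1}h+tv\right),\qquad t>0.
\]
The \emph{balanced length} of a curve $d$ is
\[
s(d)=\sqrt{h(d)v(d)}.
\]
This is the minimum of $\ell(d)$ over all $f$-lengths. The minimum occurs at the point of the axis of $f$ where $d$ is balanced, in the sense of Masur and Minsky \cite{MM}.

The function $s$ is $f$-invariant. Each $f$-orbit of curves contains a curve with $1\leq h/v<\lambda^2$, and for this curve $h+v\leq(\lambda+1)s$. So only finitely many orbits have balanced length below a given bound. In particular $s$ attains a positive minimum on every nonempty set of curves. We scale $h$ and $v$ so that
\[
\min_d s(d)=1.
\]

Let $\ell$ be an $f$-length and consider a loop in a finite union of simple closed geodesics. If it is homotopic to a curve $d$, then its length is at least $s(d)$. If it is merely homotopically nontrivial, then its image contains an essential embedded circle, and so its length is at least 1.

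Given a curve $d$ and $j\geq1$, the choice $t=\lambda^{j/2}\sqrt{h(d)/v(d)}$ gives an $f$-length with
\begin{equation}
\label{balance}
\ell(d)=\ell(f^j(d))=\tfrac12\left(\lambda^{j/2}+\lambda^{-j/2}\right)s(d).
\end{equation}

\subsection*{Packing intersection points} The first statement of the next lemma is the surgery used in \cite{FLM}. The third is similar to an inequality of Massart and Muetzel for algebraic intersection numbers on Riemannian surfaces \cite[Proposition 3.4]{MaMu}, in which the constant is 9.

\begin{lemma}
\label{pack}
Let $\ell$ be an $f$-length, let $\alpha$ and $\beta$ be distinct simple closed geodesics, and let $\alpha_0\subset\alpha$ and $\beta_0\subset\beta$ be arcs.
\begin{enumerate}
\item If $\alpha_0$ and $\beta_0$ have at least two points in common, then $\ell(\alpha_0)+\ell(\beta_0)\geq1$.
\item If $\alpha_0$ and $\beta_0$ have at least four points in common, then $\ell(\alpha_0)+\ell(\beta_0)\geq2$.
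\item We have $i(\alpha,\beta)\leq2\,\ell(\alpha)\ell(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subarcs of $\alpha_0$ and $\beta_0$ between two common points form a loop. This loop is homotopically nontrivial, because distinct geodesics in the hyperbolic plane meet at most once. The first statement follows.

For the second statement, choose four common points $p_1,p_2,p_3,p_4$, numbered in order along $\alpha_0$. Up to reversal there are three circuits that visit each of the four points once. Two of them, $p_1p_2p_3p_4$ and $p_1p_2p_4p_3$, have length at most $2\ell(\alpha_0)$ when traced in $\alpha_0$. Similarly two of them have length at most $2\ell(\beta_0)$ when traced in $\beta_0$. So some circuit has both properties. Applying the first statement to each of its four steps and summing, we obtain $4\leq2\ell(\alpha_0)+2\ell(\beta_0)$.

For the third statement, use $\ell$ to measure position along $\alpha$ and along $\beta$. This assigns to each point of $\alpha\cap\beta$ a point of the torus
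\[
\R/\ell(\alpha)\Z\ \times\ \R/\ell(\beta)\Z.
\]
Give the torus the metric induced by the norm $|x|+|y|$. By the first statement, the points assigned to distinct intersection points are at distance at least 1. The open balls of radius $1/2$ about them are therefore disjoint. Since $\ell(\alpha)$ and $\ell(\beta)$ are at least 1, each ball is an embedded square of area $1/2$. The torus has area $\ell(\alpha)\ell(\beta)$, and the inequality follows.
\end{proof}

Combining Lemma~\ref{pack}(3) with \eqref{balance} gives the following.

\begin{proposition}
\label{int}
For every curve $d$ and every $j\geq1$ we have
\[
i(d,f^j(d))\leq\tfrac12\left(\lambda^j+2+\lambda^{-j}\right)s(d)^2.
\]
\end{proposition}

\section{Curve configurations for separating curves}
\label{sec:sep}

In this section we show that if $f$ has no well-suited pair and $\lambda<2+\sqrt3$, then separating curves are at least twice as long as the shortest curve. This is Corollary~\ref{sigma}. The main work is in Proposition~\ref{sep}, which will be used a second time in Section~\ref{sec:pA}. We define
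\[
\sigma=\min\big(\{2\}\cup\{s(d): d\text{ is a separating curve}\}\big).
\]

\subsection*{Complementary regions} We begin with a bound for the perimeter of a single region.

\begin{lemma}
\label{region}
Let $\alpha$ and $\beta$ be distinct simple closed geodesics in $S_g$ that intersect. Let $F$ be an embedded compact subsurface whose interior is a component of $S_g\setminus(\alpha\cup\beta)$. If $F$ is not a disk, then $\ell(\partial F)\geq\sigma$ for every $f$-length $\ell$.
\end{lemma}

\begin{proof}
Push a component of $\partial F$ slightly into $F$, and suppose that the result bounds a disk in $S_g$. The set $\alpha\cup\beta$ is connected and does not lie in any disk, so it misses this one. The disk then lies in $F$, and $F$ is a disk, contrary to assumption. So every component of $\partial F$ is essential. If there are at least two components then $\ell(\partial F)\geq2\geq\sigma$. If there is only one then it is separating, and again $\ell(\partial F)\geq\sigma$.
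\end{proof}

\subsection*{A separating curve and its image} We now combine Lemmas~\ref{count}, \ref{pack}, and~\ref{region}.

\begin{proposition}
\label{sep}
Suppose that $f$ has no well-suited pair. If $d$ is a separating curve with $i(d,f(d))\leq10$, then
\[
\rho\,s(d)\geq3\sigma.
\]
\end{proposition}

\begin{proof}
Let $\alpha$ and $\beta$ be the geodesics representing $d$ and $f(d)$. They are distinct, since $f$ is pseudo-Anosov. Choose a representative $\phi$ of $f$ with $\phi(\alpha)=\beta$, and label the sides so that $A'=\phi(A)$ and $B'=\phi(B)$. Then $\alpha$ and $\beta$ are aligned. By \eqref{balance} there is an $f$-length $\ell$ with $\ell(\alpha)+\ell(\beta)=\rho\,s(d)$. We must show that this sum is at least $3\sigma$.

Two disjoint separating geodesics cut $S_g$ into three pieces of positive genus, so Lemma~\ref{count} gives $m>0$. By the same lemma, the components of $X$ and $Y$ are disks. Since geodesics form no bigons, neither $\partial X$ nor $\partial Y$ contains a lune. In particular $1\leq|X|\leq m/2$, and so
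\[
2\leq m\leq5\qquad\text{and}\qquad m/2\leq k\leq m-1.
\]

We have $\ell(\alpha)+\ell(\beta)=\ell(\partial Z)+\ell(\partial W)$. If $Z$ and $W$ have between them at least three components that are not disks, then we are done by Lemma~\ref{region}. Assume from now on that they have at most two. We proceed in three steps: we list the possible types of $Z$ and $W$, we show that the lunes have total length at least $2\sigma$, and we show that the other edges have total length at least 2.

\medskip

\noindent\emph{Step 1: the types.} By Lemma~\ref{count}(2) and our assumption, $Z$ and $W$ have between them at least $k$ disk components. None of these is bounded by a lune. So by Lemma~\ref{count} the types of $Z$ and $W$ are two partitions of $m$ with the following properties:
\begin{enumerate}
\item[(a)] in each partition, the number of parts is congruent to $k+1$ mod 2;
\item[(b)] together they have at least $k+2$ parts;
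\item[(c)] together they have at least $k$ parts greater than 1.
\end{enumerate}
The table lists all possibilities.

\medskip

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|}
\hline
$(m,k)$ & partitions satisfying (a) & unordered pairs satisfying (a), (b), (c)\\ \hline
$(2,1)$ & $(1,1)$ & none\\ \hline
$(3,2)$ & $(3)$, $(1,1,1)$ & none\\ \hline
$(4,2)$ & $(4)$, $(2,1,1)$ & Case 1: $(2,1,1)$ and $(4)$\\
 & & Case 2: $(2,1,1)$ and $(2,1,1)$\\ \hline
$(4,3)$ & $(3,1)$, $(2,2)$, $(1,1,1,1)$ & none\\ \hline
$(5,3)$ & $(4,1)$, $(3,2)$, $(2,1,1,1)$ & Case 3: $(2,1,1,1)$ and $(3,2)$\\ \hline
$(5,4)$ & $(5)$, $(3,1,1)$, $(2,2,1)$, $(1,1,1,1,1)$ & Case 4: $(2,2,1)$ and $(2,2,1)$\\ \hline
\end{tabular}
\end{center}

\medskip

\noindent The rest of the argument is symmetric in $Z$ and $W$, so in each of the four cases we may take the first partition to be the type of $Z$.

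\medskip

\noindent\emph{Step 2: the lunes.} Every lune has length at least 1, by Lemma~\ref{pack}(1). A lune that is the entire boundary of a component of $Z$ or $W$ has length at least $\sigma$, by Lemma~\ref{region}.

In Cases 1 and 4 we have $|\partial Z|+|\partial W|=k+2$. By Lemma~\ref{count}(2), every component of $Z$ or $W$ then has connected boundary, and so the two lunes have total length at least $2\sigma$. In Case 2 there are four lunes, with total length at least $4\geq2\sigma$. In Case 3 we have $|W|\leq2$ and hence $|Z|\geq3$. Since $|\partial Z|=4$, at least two components of $Z$ have connected boundary, and one of these is bounded by a lune. The three lunes thus have total length at least $\sigma+2\geq2\sigma$.

\medskip

\noindent\emph{Step 3: the other edges.} We first make a claim about a component $C$ of $\partial Z$ or $\partial W$ of size 2: there are no three consecutive edges $e,e',e''$ of $\alpha$ with $e$ and $e''$ in $C$, and the same holds for $\beta$.

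Say that $C$ lies in $\partial Z$. Orient $\alpha$ and $\beta$ so that $Z$ is on the left of both. Then $C$ is a directed cycle. If $e,e',e''$ were as described, listed in the direction of $\alpha$, then $C$ would contain an edge of $\beta$ running from the end of $e$ to the start of $e''$. This edge lies in $A$, the edge $e'$ lies in $B'$, and the two have the same endpoints. They would therefore form a lune in $\partial X$, which is impossible. The other cases lead in the same way to a lune in $\partial X$ or $\partial Y$, and the claim follows.

Now delete the interiors of all edges that belong to lunes. This breaks $\alpha$ into disjoint arcs $\alpha_i$ and $\beta$ into disjoint arcs $\beta_j$, where an arc may be a single vertex. Let $M$ be the matrix with entries $|\alpha_i\cap\beta_j|$. Its row and column sums are the numbers of vertices on the corresponding arcs. By Lemma~\ref{pack}, the remaining edges have total length at least 2 provided that
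\begin{itemize}
\item $M$ has an entry that is at least 4, or
\item $M$ has two entries that are at least 2 and that share neither a row nor a column.
\end{itemize}
We check this in each case.

\smallskip

\emph{Case 1.} By the claim, the four edges of $\alpha$ in $\partial Z$ belong alternately to a lune and to the component of size 2. So $\alpha$ breaks into two arcs with four vertices each, and so does $\beta$. Hence $M=\left[\begin{smallmatrix}x&4-x\\4-x&x\end{smallmatrix}\right]$ for some $x$, and the second condition holds.

\smallskip

\emph{Case 2.} As in Case 1, the lunes of $\partial Z$ contain two opposite edges of the 8-cycle $\alpha$, and so do the lunes of $\partial W$. The edges of $\alpha$ alternate between $\partial Z$ and $\partial W$, so the deleted edges form two opposite pairs of adjacent edges. What remains of $\alpha$ is two arcs with three vertices each and two isolated vertices. The same is true of $\beta$. For both curves, the isolated vertices are those that lie on a lune of $\partial Z$ and also on a lune of $\partial W$. Discarding them leaves the submatrix $\left[\begin{smallmatrix}x&3-x\\3-x&x\end{smallmatrix}\right]$ for some $x$, and the second condition holds.

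\smallskip

\emph{Case 3.} By the claim we may number the edges of $\alpha$ in order as $e_1,\dots,e_{10}$ so that $e_1$ and $e_5$ lie in the component of $\partial Z$ of size 2. The deleted edges are $e_3$, $e_7$, and $e_9$, and the three arcs have 4, 4, and 2 vertices. The same is true of $\beta$. So $M$ is a $3\times3$ matrix with two rows and two columns that sum to 4. Each such row or column contains an entry that is at least 2. Thus the entries that are at least 2 lie neither in a single row nor in a single column, and the second condition follows.

\smallskip

\emph{Case 4.} Here $M$ is a $2\times2$ matrix whose entries sum to 10. One of its two diagonals has sum at least 5, and so one of the two conditions holds.

\medskip

Steps 2 and 3 give $\ell(\alpha)+\ell(\beta)\geq2\sigma+2\geq3\sigma$, as required.
\end{proof}

\begin{corollary}
\label{sigma}
If $f$ has no well-suited pair and $\lambda<2+\sqrt3$, then $\sigma=2$.
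\end{corollary}

\begin{proof}
Otherwise there is a separating curve $d$ with $s(d)=\sigma<2$. Proposition~\ref{int} gives $i(d,f(d))\leq\rho^2\sigma^2/2<12$. Since $d$ is separating, this intersection number is even and hence at most 10. Proposition~\ref{sep} now gives $\rho\sigma\geq3\sigma$, contradicting $\rho^2<6$.
\end{proof}

\section{Application: pseudo-Anosov normal generators}
\label{sec:pA}

In this section we prove Theorem~\ref{curves} by examining the first two iterates of a curve of least balanced length. We then deduce Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{curves}]
Let $f$ be pseudo-Anosov with stretch factor $\lambda<2+\sqrt3$, and suppose that $f$ has no well-suited pair. Choose a curve $c$ with $s(c)=1$, and let $c_j$ be the geodesic representing $f^j(c)$. The $c_j$ are distinct because $f$ is pseudo-Anosov. By Corollary~\ref{sigma} we have $\sigma=2$, and in particular $c$ is nonseparating.

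Proposition~\ref{int} gives
\[
i(c_0,c_1)\leq\tfrac12\rho^2<3\qquad\text{and}\qquad i(c_0,c_2)\leq\tfrac12\left(\lambda+\lambda^{-1}\right)^2<8.
\]
By the first inequality and Lemma~\ref{mod2}, the $c_j$ are all homologous mod 2. Their intersection numbers are therefore even, and so
\[
i(c_0,c_1)=i(c_1,c_2)\in\{0,2\}\qquad\text{and}\qquad i(c_0,c_2)\leq6.
\]
We derive a contradiction for each of the two values of $i(c_0,c_1)$.

\medskip

\noindent\emph{Case 1: $i(c_0,c_1)=2$.} We claim that there is a separating curve $d$ that is homotopic to a loop traversing each of the four edges of the graph $c_0\cup c_1$ exactly once. Any such loop is homologous mod 2 to $c_0+c_1=0$. So it is enough to find one that is homotopic to an essential simple closed curve. Let $N$ be a regular neighborhood of $c_0\cup c_1$.

If the two crossings have the same sign, then $N$ is a torus with two boundary components, each of which runs once along each edge. Since $g\geq2$, the two boundary components do not both bound disks, and we take $d$ to be one that does not.

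If the two crossings have opposite signs, then $N$ is a sphere with four boundary components, in which $c_0$ and $c_1$ lie like two great circles. No boundary component bounds a disk in $S_g$, since geodesics form no bigons. Number the boundary components $1,2,3,4$ in cyclic order. Resolve one crossing so as to join the regions containing 1 and 3, and resolve the other so as to join the regions containing 2 and 4. The result is a simple closed curve $d$ in $N$ that separates 1 and 3 from 2 and 4. It is essential in $S_g$ because $N$ is $\pi_1$-injective. This proves the claim.

By \eqref{balance} there is an $f$-length with $\ell(c_0)+\ell(c_1)=\rho$, and hence $s(d)\leq\rho$. Also, for every curve $x$ we have $i(d,x)\leq i(c_0,x)+i(c_1,x)$, and similarly $i(f(d),x)\leq i(c_1,x)+i(c_2,x)$. Therefore
\[
i(d,f(d))\leq i(c_0,c_1)+i(c_0,c_2)+i(c_1,c_1)+i(c_1,c_2)\leq2+6+0+2=10.
\]
Proposition~\ref{sep} now gives $\rho^2\geq\rho\,s(d)\geq3\sigma=6$, a contradiction.

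\medskip

\noindent\emph{Case 2: $i(c_0,c_1)=0$.} By \eqref{balance} there is an $f$-length with
\[
\ell(c_0)+\ell(c_2)=\lambda+\lambda^{-1}<4.
\]
We will show that the left-hand side is at least 4.

The geodesics $c_0$ and $c_1$ are disjoint, nonseparating, and homologous mod 2. So they cut $S_g$ into two subsurfaces $U$ and $V$, each with two boundary components and positive genus. Choose a representative $\phi$ of $f$ with $\phi(c_0)=c_1$ and $\phi(c_1)=c_2$.

Let $\Sigma$ be the closed surface obtained by cutting $S_g$ along $c_1$ and attaching two disks, which we call the \emph{caps}. In $\Sigma$, each of $\alpha=c_0$ and $\beta=c_2$ is a separating simple closed curve with one cap on either side. Let $A$, $B$, $A'$, and $B'$ be the sides that contain $U$, $V$, $\phi(U)$, and $\phi(V)$, respectively.

The curves $\alpha$ and $\beta$ are aligned. Indeed, suppose that $a\subset A$ and $b\subset B'$ cross exactly once. An isotopy of $\Sigma$ supported near the caps moves $a\cup b$ off the caps. Then $a$ lies in $U$ and $b$ lies in $\phi(V)$, so that $(a,b)$ is a well-suited pair. The same argument applies to $B$ and $A'$.

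Suppose that $m=0$. Then $\alpha$ and $\beta$ cut $\Sigma$ into three pieces. The two outer pieces are among $A$, $B$, $A'$, $B'$, so each has positive genus and contains a cap. The middle piece contains no cap, and so it has positive genus because $c_0\neq c_2$. This contradicts Lemma~\ref{count}. Hence $1\leq m\leq3$, and
\[
\ell(c_0)+\ell(c_2)=\ell(\partial Z)+\ell(\partial W).
\]

Since both $\alpha$ and $\beta$ separate the caps, either the caps lie one each in $X$ and $Y$, or they lie one each in $Z$ and $W$. A component of $X$, $Y$, $Z$, or $W$ that contains no cap is the closure of a complementary region of $c_0\cup c_2$ in $S_g$. If it has a lune in its boundary then it is not a disk, and by Lemma~\ref{region} its boundary has length at least $\sigma=2$. Also, every lune has length at least 1. It is thus enough to show that one of the following holds:
\begin{enumerate}
\item[(i)] $\partial Z$ and $\partial W$ contain between them at least four lunes;
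\item[(ii)] among the components of $Z$ and $W$ there are two that contain no cap and have a lune in the boundary.
\end{enumerate}

The components of $X$ are disks, so any that is bounded by a lune contains a cap. As $X$ contains at most one cap, the type of $X$ is $(1)$, $(2,1)$, $(2)$, or $(3)$. We apply Lemma~\ref{count} to each possibility.

Suppose $X$ has type $(1)$ or $(2,1)$. Then $X$ contains a cap, and so $Z$ and $W$ do not. For type $(1)$ we have $m=1$, so $Z$ and $W$ have type $(1)$. For type $(2,1)$ we have $(m,k)=(3,1)$, so $|\partial Z|$ and $|\partial W|$ are even, and $Z$ and $W$ have type $(2,1)$. Either way (ii) holds.

Suppose $X$ has type $(2)$. Then $(m,k)=(2,1)$, so $Z$ and $W$ have type $(1,1)$ and (i) holds.

Finally suppose $X$ has type $(3)$. Then $(m,k)=(3,2)$, so each of $Z$ and $W$ has type $(3)$ or $(1,1,1)$. If both have type $(1,1,1)$ then (i) holds. Otherwise one of them is connected. Since $|Z|+|W|\geq4$, the other has three components, each bounded by a lune. At most one of these contains a cap, and so (ii) holds.

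In every case $\ell(c_0)+\ell(c_2)\geq4$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{curves} and Lemma~\ref{chen}, the normal closure of the given element contains the commutator subgroup. For $g\geq3$ this is all of $\Mod(S_g)$ \cite[Theorem 5.2]{Primer}.
\end{proof}

\section{Application: the question of Lanier and Margalit}
\label{sec:sharp}

In this section we complement Theorem~\ref{main} with examples, in order to prove Theorems~\ref{sharp} and~\ref{bounds}.

\subsection*{The optimal constant in all genera} Cho and Ham \cite{CH} proved that $\delta$ is the least stretch factor in $\Mod(S_2)$. It is attained by a mapping class with orientable invariant foliations; see Lanneau and Thiffeault \cite[Theorem 1.1]{LT}.

\begin{proof}[Proof of Theorem~\ref{sharp}]
For $g\geq3$ the first statement follows from Theorem~\ref{main}. For $g=1$ and $g=2$ it is vacuous, since the least stretch factors are $(3+\sqrt5)/2$ and $\delta$.

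For the second statement, let $f\in\Mod(S_2)$ have stretch factor $\delta$ and orientable foliations. Then $\delta$ or $-\delta$ is an eigenvalue for the action of $f$ on $H_1(S_2;\Z)$. The polynomial $x^4-x^3-x^2-x+1$ reduces mod 2 to the irreducible polynomial $x^4+x^3+x^2+x+1$. So it is the minimal polynomial of $\delta$, and the characteristic polynomial of $f$ has the same reduction. The image of $f$ under the surjection $\Mod(S_2)\to\Sp_4(\Z/2)$ therefore has order 5. The target is isomorphic to the symmetric group on six letters, so $f$ lies in the preimage of the alternating group, which is a proper normal subgroup.
\end{proof}

\subsection*{Examples in the level 2 subgroup} We will use a standard fact about the double cover $S_g\to S^2$ branched over a set $P$ of $2g+2$ points. The group $H_1(S_g;\Z/2)$ is naturally isomorphic to the group of even subsets of $P$, taken modulo complementation. So for $g\geq2$, a lift of an orientation-preserving homeomorphism of $(S^2,P)$ lies in $\Mod(S_g)[2]$ exactly when the homeomorphism fixes $P$ pointwise. If the homeomorphism is pseudo-Anosov with all of its 1-pronged singularities in $P$, then the lift is pseudo-Anosov with the same stretch factor.

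\begin{proof}[Proof of Theorem~\ref{bounds}]
The lower bound is Theorem~\ref{main}. For the upper bounds, let $g\geq2$ and let $a_1,b_1,\dots,a_g,b_g$ be a chain of curves in $S_g$, so that consecutive curves cross once and all other pairs are disjoint. The chain fills $S_g$. Set $T_A=T_{a_1}\cdots T_{a_g}$ and $T_B=T_{b_1}\cdots T_{b_g}$. The mapping class
\[
f_g=T_A^2T_B^2
\]
lies in $\Mod(S_g)[2]$, and so it is not a normal generator.

Let $\mu$ be the largest eigenvalue of $NN^T$, where $N$ is the matrix of the numbers $i(a_i,b_j)$. This is the square of the spectral radius of a path with $2g$ vertices, so $\mu=4\cos^2\frac{\pi}{2g+1}$. Thurston's construction \cite[Theorem 14.1]{Primer} gives a homomorphism $\langle T_A,T_B\rangle\to\PSL_2(\R)$ with
\[
T_A\mapsto\begin{bmatrix}1&-\sqrt\mu\\0&1\end{bmatrix}\qquad\text{and}\qquad T_B\mapsto\begin{bmatrix}1&0\\\sqrt\mu&1\end{bmatrix},
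\]
such that an element with hyperbolic image is pseudo-Anosov, with stretch factor the spectral radius of its image. The image of $f_g$ has trace $2-4\mu<-2$. So $f_g$ is pseudo-Anosov, and its stretch factor $\lambda$ satisfies
\[
\lambda+\lambda^{-1}=4\mu-2<14=(2+\sqrt3)^2+(2+\sqrt3)^{-2}.
\]
This proves the first upper bound.

For $g=2$ we have $\lambda+\lambda^{-1}=4+2\sqrt5$, so that $\lambda<8.36$. We will realize this stretch factor in genus 3. The chain is a basis for $H_1(S_2;\Z)$, and the trace of $f_2$ on homology is $4-4\operatorname{tr}(NN^T)=-8$. The pseudo-Anosov representative $\phi$ of $f_2$ thus has Lefschetz number 10. Each fixed point of a pseudo-Anosov homeomorphism has index at most 1, so $\phi$ has at least ten fixed points.

The hyperelliptic involution is central in $\Mod(S_2)$, and so it is represented by an involution that commutes with $\phi$. Hence $\phi$ descends to a pseudo-Anosov homeomorphism $\psi$ of the sphere whose 1-pronged singularities are among the six branch points. Since $f_2$ lies in $\Mod(S_2)[2]$, the map $\psi$ fixes each branch point. At least four fixed points of $\phi$ do not lie over branch points, and these give at least two further fixed points of $\psi$. Lifting $\psi$ to the double cover branched over these eight fixed points, we obtain a pseudo-Anosov element of $\Mod(S_3)[2]$ with stretch factor less than $8.36$.
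\end{proof}

\subsection*{The optimal constant for well-suited pairs} The same construction limits how far Theorem~\ref{curves} can be improved. The matrix $\left[\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right]$ acts on the sphere $(\R^2/\Z^2)/\{\pm1\}$ with stretch factor $3+2\sqrt2\approx5.83$. It fixes the images of the four 2-torsion points and of the two points $(1/4,\pm1/4)$. It therefore lifts to a pseudo-Anosov element of $\Mod(S_2)[2]$. This element has no well-suited pair, because $i(a,b)$ and $i(f(a),b)$ have the same parity for every $f$ in $\Mod(S_2)[2]$. We have not been able to close the remaining gap.

\begin{question}
Does Theorem~\ref{curves} hold with $2+\sqrt3$ replaced by $3+2\sqrt2$?
\end{question}

\end{document}
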